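# Complete formal classification of Hopf-zero singularities with $a_{01}\neq0$, and generic divergence of the simplest normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gazor and Mokhtari computed simplest normal forms of Hopf-zero singularities with $a_{01}\ne0$ when a certain ratio of leading coefficients is transcendental or takes one of two special values. They left the other algebraic ratios open. We give explicit unique normal forms for all singularities with $a_{01}\neq 0$, under conjugacy and under orbital equivalence, with no further hypothesis. We also prove that, for all but countably many ratios, both normal forms diverge for a generic analytic field.

## 1. Introduction

Let $\Theta=z\partial_y-y\partial_z$. We study real formal vector fields $X=\Theta+(\text{nonlinear terms})$ on $(\mathbb R^3,0)$ whose $x$-component $X^1$ satisfies
$$X^1_{yy}(0)+X^1_{zz}(0)\ne0. \tag{H}$$
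This is the standing hypothesis $a_{01}\ne0$ of [GM]. Put
$$u=y^2+z^2,\qquad R=\mathbb R[[x,u]],\qquad L=R\,\partial_x\oplus R\,u\partial_u,$$
where $u\partial_u$ stands for $\frac12(y\partial_y+z\partial_z)$. By the Poincaré–Dulac theorem, $X$ is formally conjugate to
$$V+(1+G)\Theta,\qquad V\in L,\quad G\in R,\quad G(0)=0 .$$
We call $V$ the *amplitude* and $G$ the *phase*. Under (H) one can take $V=(u+f(x))\partial_x+g(x)u\partial_u$. Let
$$n=\min(\operatorname{ord}f,\ 1+\operatorname{ord}g)\in\{2,3,\dots,\infty\}.$$
If $n<\infty$, put $r=n-1$ and give $x,u$ the weights $1,n$. After a scaling, the leading part of $V$ is the field of degree $r$
$$V_0=(u+ax^n)\partial_x+bx^ru\partial_u,\qquad a^2+b^2=1 .$$
The numbers $n,a,b$ are invariants (Lemma 2).

### Previous results

* Algaba–Freire–Gamero [AFG], Yu–Yuan [YY] and Chen–Wang–Yang [CWY] treat generic quadratic parts, which under (H) requires $n=2$ and $ab\neq0$. In that setting [CWY] gives unique normal forms under conjugacy and orbital equivalence. Orbital normal forms are applied to integrability in [AFGG].
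* The volume-preserving and the Eulerian subfamilies are treated in [GM2] and [GMS].
* For general $n$, the best result I know is [GM]. Its three cases are $b=-na$, $b=a$, and $b/a$ transcendental. The remaining algebraic ratios are stated there to be unsolved (§4.3). Gazor–Sadri [GS] continue the case $b=-na$, allowing time rescalings, including ones made in a rotating frame.
* The analogous planar problem, left open by Baider–Sanders [BS], was solved by Stróżyna–Żołądek [SZ], who study convergence in [SZ2]. Here the transformations must also preserve $\{u=0\}$, and the phase carries further invariants.

### What is new

Theorems 1 and 2 classify every field satisfying (H). They cover all algebraic ratios, the cases $ab=0$, and all degeneracies of the higher-order terms. This solves the Hopf-zero problem left open in [GM]. A new shape of normal form is needed, because both shapes in [GM] fail at some irrational ratios (Section 7). Theorem 3 proves generic divergence, and it covers every irrational ratio. Convergence is not addressed in [GM].

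Three ideas are borrowed. The uniqueness principle of Section 3 goes back to Baider [B] and Kokubu–Oka–Wang [KOW]. The reduction to scalar operators by means of $V_0$ and the Euler field follows [SZ]. The use of polynomial dependence on parameters in divergence proofs is due to Ilyashenko and Pérez-Marco; see [PM].

## 2. Results

For finite $n$ put
$$\nu=b/n,\qquad v=u+(a-\nu)x^n,\qquad E=x\partial_x+nu\partial_u,\qquad J=x\partial_x+u\partial_u .$$
Degrees and orders are weighted unless stated otherwise, and $\operatorname{ord}0=\infty$. The normal forms $(V,G)$ are the following.

**(A) Nonresonant case: $ab\neq0$, $a\ne b$, and $b/a\notin\mathbb Q_{<0}$.**
$$V=V_0+\sum_{k>r}x^k(f_k\,x\partial_x+g_k\,u\partial_u),\qquad G=\sum_{k\ge1}h_kx^k,$$
subject to these conditions:

* $g_k=nf_k$ if $n\mid k+2$ and $k>2r$;
* $na\,g_k=(k+1)b\,f_k$ if $n\mid k+1$;
* $h_k=0$ if $n\mid k+1$ and $k>r$.

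If one of the first two conditions applies to an index $k$ with $(k+1)b=n^2a$, it is replaced for that index by $g_k=0$.

**(B) Eulerian case: $a=b$.** For $\lambda,\mu\in\mathbb R$ put
$$\chi=a+\mu u^r,\qquad V_{\lambda\mu}=\frac{u\partial_x+x^r\chi J}{1+\lambda x^r\chi}.$$
Then
$$V=V_{\lambda\mu}+\sum_{k>r}x^k(f_k\,x\partial_x+g_kJ),\qquad G=\gamma\,\frac{V(u)}u+\sum_{k\ge1}h_kx^k .$$
Here $f_k=0$ if $n\mid k+2$, and $g_k=h_k=0$ if $n\mid k+1$. In addition:

* if the first nonzero entry of $f_n,g_n,f_{n+1},g_{n+1},\dots$ is $f_m$, then $f_{m+nr}=0$;
* if it is $g_m$, then $g_{m+nr}=0$;
* if all these entries vanish and $h_m$ is the first nonzero $h_k$, then $h_{m+nr}=0$.

**(C) Resonant case: $pb+qna=0$ with coprime integers $p,q\ge0$.** Put $H=u^pv^q$, $N=n(p+q)$, and
$$S=\{k\ge0:\ n\nmid k+1\ \text{ or }\ k\equiv r \bmod N\},\qquad e_{i+jN}=x^iH^j\quad(0\le i<N).$$
Then
$$V=\frac{V_0+\beta E}{1+\alpha},\qquad \alpha=\sum_{k\in S,\ N\nmid k}\alpha_ke_k,\qquad \beta=\sum_{k\in S,\ k>r}\beta_ke_k,\qquad G=\sum_{k\in S,\ k\ge1}h_ke_k .$$
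Define
$$\beta^\circ=\sum_{N\mid k}\beta_ke_k,\qquad \sigma=\beta-\beta^\circ\Big(1+\alpha-\frac{E\alpha}r\Big),$$
and let $\ell,m,\kappa$ be the orders of $\beta,\beta^\circ,\sigma$. If $\beta=0$ there are no further conditions. If $\beta\ne0$, then for all $j\ge1$:

* $h_{\ell+jN}=0$;
* $\alpha_{\kappa+jN}=0$ if $\kappa+r<2m$;
* $\beta_{2m+jN}=0$ if $\kappa+r\ge2m$.

**(D) The case $n=\infty$.** Here $V=u\partial_x$ and $G=h(x)$ with $h(0)=0$.

**Theorem 1.** *Every field satisfying* (H) *is formally conjugate to $V+(1+G)\Theta$ with $(V,G)$ in this list. The pair is unique, except that in case* (D) *$h(x)$ is determined up to $h(sx)$, $s>0$.*

Uniqueness refers to all formal changes of coordinates. The forms are also simplest in the usual sense. In each degree, $V$ retains only a complement to the space of all removable terms, and $G$ is then reduced by all transformations that preserve $V$.

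Call $X$ and $X'$ *orbitally equivalent* if $X$ is formally conjugate to $UX'$ for some $U\in\mathbb R[[x,y,z]]$ with $U(0)>0$.

**Theorem 2.** *Every field satisfying* (H) *is orbitally equivalent to $V+\Theta$ for exactly one $V$ in the list.*

For the last result, give $y,z$ the weight $n/2$ and fix $\varrho>0$. Let $\mathcal B$ be the Banach space of real vector fields $Y$ on $\mathbb R^3$ of weighted order $>r$ whose Taylor coefficients satisfy $\|Y\|=\sum_\iota|Y_\iota|\varrho^{|\iota|}<\infty$. Truncating the normalizing transformation puts any analytic field with invariants $n,a,b$ in $\Theta+V_0+\mathcal B$, for small $\varrho$.

**Theorem 3.** *In case* (A), *for all $Y$ outside a meagre subset of $\mathcal B$, the normal forms of $\Theta+V_0+Y$ in Theorems 1 and 2 are both divergent.*

## 3. Reduction to the plane and uniqueness

Call an automorphism $\Phi$ of $R$ *admissible* if $\Phi(u)/u$ is a unit with positive constant term.

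**Lemma 1.** *Let $X=V+(1+G)\Theta$ and $X'=V'+(1+G')\Theta$.*

(a) *They are conjugate if and only if some admissible $\Phi$ satisfies $\Phi V\Phi^{-1}=V'$ and $\Phi(G)-G'\in V'(R)$.*

(b) *They are orbitally equivalent if and only if $V/(1+G)$ and $V'/(1+G')$ are conjugate by an admissible automorphism.*

*Proof.* (a) The semisimple part of both derivations is $\Theta$, so a conjugacy commutes with $\Theta$. Put $\zeta=z+iy$, so that $\Theta\zeta=i\zeta$. The automorphisms commuting with $\Theta$ are those with $\Phi(x)\in R$ and $\Phi(\zeta)=\zeta e^{A+ih}$, where $A,h\in R$. Their restrictions to $R$ are exactly the admissible automorphisms, and $h$ is arbitrary. We have
$$X\zeta=\Big(\frac{V(u)}{2u}+i(1+G)\Big)\zeta .$$
Hence $\Phi X=X'\Phi$ is equivalent to $\Phi V=V'\Phi$ on $R$ together with $\Phi(G)=G'+V'h$.

(b) We may assume $G=G'=0$. The "if" part follows from (a). Conversely, let $X$ be conjugate to $UX'$. Comparing eigenvalues gives $U(0)=1$.

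If $\phi(x,y,z)$ is homogeneous of ordinary degree $k\geq1$, then $\exp\operatorname{ad}_{\phi X'}$ sends $UX'$ to $(U-\Theta\phi+\text{terms of degree}>k)X'$. So we may assume $U\in R$. By (a), $V$ is admissibly conjugate to $UV'$, and $U-1\in UV'(R)$. Thus $1/U=1+V'h$ for some $h\in R$.

The admissible automorphism $\Psi(\phi)=\sum_k h^kV'^k(\phi)/k!$ satisfies $V'\Psi=(1+V'h)\Psi V'$. It therefore conjugates $V'$ to $UV'$. ∎

Write $R_k,L_k$ for the homogeneous parts of degree $k$, and put $L^+=\prod_{k\ge1}L_k$.

**Lemma 2.** *The amplitude can be put in the form stated in Section 1, and $n,a,b$ are invariants. For $n<\infty$, every admissible conjugacy between fields with leading part $V_0$ lies in $\exp L^+$.*

*Proof.* Scale $x$ so that the linear part of $V$ in $(x,u)$ is $u\partial_x$. The identity
$$[u\partial_x,\ A\partial_x+Bu\partial_u]=u\big((A_x-B)\partial_x+B_xu\partial_u\big)$$
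shows that all nonlinear terms in $uL$ can be removed, by induction on the ordinary degree.

For any finite $n\geq 2$, an admissible automorphism is the product of a diagonal scaling and an element of $\exp L^+$. The latter preserves leading parts. The admissible scalings that preserve $u\partial_x$ are $(x,u)\mapsto(sx,su)$ with $s>0$, and they multiply $(a,b)$ by $s^r$. Comparing two conjugate fields in the grading given by the smaller of their values of $n$ proves the remaining claims. ∎

For a linear map $D$, let $\operatorname{In}(D)$ be the graded space spanned by the leading terms of the elements of its image.

**Lemma 3.** *Let $D=D_0+(\text{higher-degree terms})$ act on $R$ or $L^+$, with $D_0$ homogeneous. Let the leading terms of elements $Y_j$ form a homogeneous basis of $\ker D_0$. Suppose the nonzero $DY_j$ have distinct orders, and leading terms outside $\operatorname{im}D_0$.*

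*Then $\operatorname{In}(D)$ is spanned by $\operatorname{im}D_0$ and these leading terms. Moreover, $\ker D$ consists of the series in those $Y_j$ with $DY_j=0$.*

*Proof.* Write any element as $Y'+\sum c_jY_j$, with $Y'$ in a fixed graded complement of $\ker D_0$. If $Y'\neq0$, the leading term of $DY'$ is a nonzero element of $\operatorname{im}D_0$. By hypothesis, the leading terms of $DY'$ and of the $c_jDY_j$ cannot cancel. ∎

For $V=V_0+\cdots$, put $I(V)=\operatorname{In}(\operatorname{ad}_V|L^+)$. A *triangular family* is a family $V(w)=V_0+\cdots$ with parameters $w_k$ in subspaces $P_k\subset L_k$, $k>r$, whose degree-$k$ part is $w_k$ plus a function of the $w_j$ with $j<k$.

**Lemma 4.** *The space $I(V)$ is constant on the $\exp L^+$-orbit of $V$. The stabilizer of $V$ is the exponential of its centralizer in $L^+$. If $P_k+I_k(V)=L_k$ for all $k>r$, the orbit contains some $V(w)$. If these sums are direct, it contains exactly one.*

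*Proof.* The first claim holds because $\exp L^+$ preserves leading terms. Next,
$$e^{\operatorname{ad}_Y}V-V=\big(1+\tfrac12\operatorname{ad}_Y+\cdots\big)[Y,V]$$
has the same leading term as $[Y,V]$. This identifies the stabilizer. It also shows that the first difference between two points of the orbit lies in $I(V)$, which gives uniqueness.

For existence, normalize degree by degree. To see that the process converges, fix $d$. The images of $\{Y:\operatorname{ord}[V,Y]\ge k\}$ in the finite-dimensional space $L^+/L_{\ge d}$ stabilize as $k\to\infty$. So for large $k$, the generator used in degree $k$ can be chosen of order at least $d$. This property is preserved along the orbit. ∎

**Normalizing the amplitude.** First we choose $P_k$ complementary to $\operatorname{im}\operatorname{ad}_{V_0}$, which gives a *prenormal form*. Then we compute $I(V)$ by Lemma 3 and shrink the $P_k$.

The shrinking rule in Section 2 is read off from the prenormal form. We check in each case that it is determined by $I(V)$, so that it is constant on the orbit. Lemma 4 then gives both existence and uniqueness.

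**Normalizing the phase.** Once $V$ is fixed, the remaining invariant is the class of $G$ in $R/V(R)$ modulo the stabilizer of $V$, by Lemma 1. The same degree-by-degree argument shows that a graded complement of $\operatorname{In}(V|R)$, or a triangular family built on one, represents $R/V(R)$ uniquely.

If $V\phi=0$, then $\exp(\phi V)$ acts trivially on this quotient, because $(\phi V)^jG=V(\phi^jV^{j-1}G)$.

## 4. The homological operators

For $\theta\in\mathbb R$, the operator $D=V_0-\theta x^r$ on $R$ satisfies
$$D(x^iu^j)=i\,x^{i-1}u^{j+1}+(ai+bj-\theta)\,x^{i+r}u^j. \tag{1}$$

**Lemma 5.** (a) *The space $R_k/D(R_{k-r})$ is spanned by $x^k$. It is nonzero if and only if $n\nmid k+1$ or $D$ has a nonzero kernel on $R_{k-r}$.*

(b) *The kernel of $D$ on $R_d$ has dimension at most one. It is nonzero if and only if $d=n(i+j)$ and $nai+bj=\theta$ for some integers $i,j\ge0$.*

*Proof.* (a) Formula (1) lets us lower the power of $u$ in any monomial, modulo the image. Also, $\dim R_k=\lfloor k/n\rfloor+1$. So $\dim R_k-\dim R_{k-r}$ is $0$ if $n\mid k+1$, and $1$ otherwise.

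(b) In a kernel element, the monomial with the highest power of $u$ cannot contain $x$. So the kernel has dimension at most one, and it vanishes unless $n\mid d$. If $n\mid d$, the matrix of $D$ is square and triangular, with diagonal entries $nai+bj-\theta$, where $i+j=d/n$. ∎

Direct computation gives
$$V_0=v\partial_x+\nu x^rE,\qquad V_0u=bx^ru,\qquad V_0v=nax^rv. \tag{2}$$
Put $C_k=R_k/V_0(R_{k-r})$. Lemma 5 has two consequences.

* In cases (A) and (B), $\ker V_0=\mathbb R$, and $C_k\ne0$ exactly when $n\nmid k+1$ or $k=r$.
* In case (C), $\ker V_0=\mathbb R[[H]]$, and $C_k\ne0$ exactly when $k\in S$.

**Lemma 6.** *In case* (C), *$e_k$ spans $C_k$ for every $k\in S$.*

*Proof.* This holds for $k<N$, and $S$ is $N$-periodic. So it suffices to show that multiplication by $H$ is injective from $C_k$ to $C_{k+N}$.

Suppose $H\phi=V_0\psi$ with $\phi\in R_k$ and $\psi\ne0$ homogeneous. Then $\deg\psi=N+k-r>N-n$. Let $x^iu^j$ be the monomial of $\psi$ with least $j$. If $j<p$, then (1) gives $ai+bj=0$, so $i=nqj/p$. Hence
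$$\deg\psi=Nj/p\le N-N/p\le N-n,$$
a contradiction. Thus $u^p\mid\psi$.

In the coordinates $(x,v)$ we have $V_0=(v+\nu x^n)\partial_x+nax^rv\partial_v$, and the same argument gives $v^q\mid\psi$. Since $a\ne\nu$ in case (C), $u$ and $v$ are coprime. So $H\mid\psi$, and $\phi=V_0(\psi/H)$. ∎

Now let $M=RV_0\oplus RE$. Since $L=R\partial_x\oplus RE$, formula (2) gives $L_d=M_d\oplus\mathbb R\,x^{d+1}\partial_x$. For $d\geq1$ and $k=d+r$ we have
$$[V_0,\ \phi V_0+\psi E]=(V_0\phi-r\psi)V_0+(V_0\psi)E, \tag{3}$$
$$[V_0,\ x^{d+1}\partial_x]=(d+1)x^dV_0-\nu(k+1)x^kE+\big(\nu(k+1)-na\big)x^{k+1}\partial_x. \tag{4}$$

Call $k$ *critical* if $(k+1)b=n^2a$. If $k$ is not critical, (4) shows that $\operatorname{ad}_{V_0}$ maps $L_d/M_d$ isomorphically onto $L_k/M_k$. The kernel and cokernel of $\operatorname{ad}_{V_0}:L_d\to L_k$ can then be computed on $M$, using (3).

Formula (4) also gives
$$(d+1)\,x^dV_0\equiv x^k\big(na\,x\partial_x+(k+1)b\,u\partial_u\big)\pmod{\operatorname{im}\operatorname{ad}_{V_0}}. \tag{5}$$

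## 5. Proof of Theorems 1 and 2

In each case we first classify amplitudes under admissible conjugacy. By Lemma 1(b), this proves Theorem 2. We then normalize the phase, which proves Theorem 1.

### Case (A)

Fix $d\ge1$ and $k=d+r$. The operator $V_0$ is injective on $R_d$. By (3), the kernel of $\operatorname{ad}_{V_0}$ on $M_d$ is therefore zero, except that it is $\mathbb RV_0$ when $d=r$. The cokernel in $M_k$ has the following basis:

* $x^dV_0$, unless $n\mid k+2$ and $k>2r$;
* $x^kE$, unless $n\mid k+1$.

For noncritical $k$, this and (5) show that the terms allowed in (A) form a complement to the image.

*Suppose $k$ is critical and $n\nmid d$.* The right side of (4) lies in $M_k$, and its $E$-component is nonzero in $C_k$. So the kernel is unchanged, and $x^{k+1}\partial_x$ replaces $x^kE$ in the basis of the cokernel. With (5), this again gives the complement in (A).

*Suppose $k$ is critical and $d=n(t-1)$.* Then $t\ge2$ and $na=bt$. We claim that $\operatorname{ad}_{V_0}$ is injective on $L_d$.

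Let $Y\in L_d$ commute with $V_0$. By (2), we can write $Y=(A/v)V_0+(B/v)E$ with $A\in R_{d+1}$ and $B\in R_{nt}$. By (2) and (3),
$$V_0B=nax^rB,\qquad V_0A-nax^rA=rB .$$
The products $u^jv^{t-j}$ form an eigenbasis of $x^{-r}V_0$ on $R_{nt}$. Their eigenvalues are $b(j+t(t-j))$, and this equals $bt$ only for $j=t$. So $B\in\mathbb Ru^t$.

If $A\neq0$, let $x^iu^j$ be its monomial with least $j$. Then $j\le t-1$ and $i=1+n(t-1-j)$. The second equation forces $ai+bj-na=0$, that is,
$$t(i-n)+nj=0 .$$
If $j\le t-2$, the left side is positive. If $j=t-1$, the equation says $t=n$, which means $a=b$ and is excluded. Hence $A=0$, and then $B=0$. This proves the claim.

The image of $L_d$ lies in $M_k$, by (3) and (4), and $\dim L_d=\dim M_k$. So the image equals $M_k$, and $\mathbb R\,x^{k+1}\partial_x$ is a complement, as stated in (A).

Thus the kernel of $\operatorname{ad}_{V_0}$ on $L^+$ is $\mathbb RV_0$. Lemma 3 with $Y_0=V$ shows that $I(V)=\operatorname{im}\operatorname{ad}_{V_0}$ and that the centralizer is $\mathbb RV$. Lemma 4 gives the unique amplitude.

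Similarly, $\operatorname{In}(V|R)=\operatorname{im}V_0$, and the stabilizer acts trivially on $R/V(R)$. This gives the unique phase.

### Case (B)

Here $V_0=u\partial_x+ax^rJ$. For $\tau\in\{0,1,r\}$ put $D_\tau=V_0-\tau ax^r$. Then
$$[V_0,\ A\partial_x+BJ]=(D_1A)\partial_x+(D_rB-arx^{r-1}A)J, \tag{6}$$
$$[u^rJ,\ A\partial_x+BJ]=u^r(JA-A)\partial_x+u^r(JB-rB)J. \tag{7}$$
By Lemma 5, $\ker D_\tau=\mathbb Ru^\tau$. The cokernel of $D_\tau$ is nonzero in degree $k$ exactly when $n\nmid k+1$ or $k=n\tau+r$. Iterating (1) gives
$$x^iu^j\equiv(\text{nonzero constant})\cdot x^{i+nj}\pmod{\operatorname{im}D_\tau}\qquad\text{if } i+j>\tau. \tag{8}$$

The generator $u$ of $\ker D_1$ is the $\partial_x$-component of $V_0$ in the frame $(\partial_x,J)$. So (6) shows that $\ker\operatorname{ad}_{V_0}$ is spanned by $V_0$ and $u^rJ$, and that the sequence
$$0\to\operatorname{coker}D_r\to\operatorname{coker}\operatorname{ad}_{V_0}\to\operatorname{coker}D_1\to0$$
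is exact. By (8), the middle space has the following basis in degrees $k>r$:
$$x^{k+1}\partial_x\ \ (n\nmid k+2),\qquad x^kJ\ \ (n\nmid k+1),\qquad x^rV_0,\qquad x^ru^rJ .$$
The parameters $\lambda$ and $\mu$ first enter $V_{\lambda\mu}$ through $-a\lambda x^rV_0$ and $\mu x^ru^rJ$. So the family in (B), without the three additional rules, is a triangular prenormal form.

The field $V_{\lambda\mu}$ has an exact symmetry. Put $W=u\partial_x+x^r\chi J$ and $Z'=u^r\chi J$. One checks that
$$[W,Z']=0,\qquad W\log u=x^r\chi,\qquad Z'\log u=u^r\chi .$$
Since $V_{\lambda\mu}=W/(1+\lambda W\log u)$, it follows that $[V_{\lambda\mu},Z']=\lambda V_{\lambda\mu}(Z'\log u)\,V_{\lambda\mu}$. Hence
$$Z=Z'-\lambda u^r\chi\,V_{\lambda\mu}=au^rJ+\cdots$$
commutes with $V_{\lambda\mu}$. We apply Lemma 3 to $\operatorname{ad}_V$ with the two elements $V$ and $Z$.

*Suppose $V\ne V_{\lambda\mu}$.* Let $m$ be the least index with $(f_m,g_m)\ne(0,0)$. By (7), the leading term of $[Z,V]$ is
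$$a\,u^r\big(mf_m\,x^{m+1}\partial_x+(m-r)g_m\,x^mJ\big),$$
which has degree $m+nr$. If $f_m\ne0$, its image in $\operatorname{coker}D_1$ is nonzero, by (8). If $f_m=0$, it is a nonzero element of $\operatorname{coker}D_r$.

So $I(V)$ is spanned by $\operatorname{im}\operatorname{ad}_{V_0}$ and this one element. It determines $m$ and which alternative holds. A complement is obtained by imposing $f_{m+nr}=0$ or $g_{m+nr}=0$, respectively.

The centralizer is $\mathbb RV$, and $\operatorname{In}(V|R)=\operatorname{im}V_0$. Since $V(u)/u=ax^r+\cdots$, the stated phases represent the classes in $R/V(R)$ uniquely.

*Suppose $V=V_{\lambda\mu}$.* Then $I(V)=\operatorname{im}\operatorname{ad}_{V_0}$, and the centralizer is $\mathbb RV\oplus\mathbb RZ$. It remains to let $e^{sZ}$ act on $R/V(R)$.

It fixes the class of $V(u)/u$, because $Z(V\log u)=V(Z\log u)$ and $Z\log u\in R$. If $h=\sum h_kx^k$ has order $m<\infty$, then
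$$e^{sZ}h-h=s\,a\,m\,h_m\,u^rx^m+\cdots .$$
By (8) with $\tau=0$, the coefficient $h_{m+nr}$ of the normalized phase is a nonconstant affine function of $s$. The lower coefficients do not change. So exactly one $s$ makes $h_{m+nr}$ vanish.

### Case (C)

No degree is critical, so we compute on $M$. Suppose the homogeneous field $\phi V_0+\psi E$ commutes with $V_0$. By (3), $\psi$ is a constant multiple of a power of $H$, and $V_0\phi=r\psi$. By Lemma 6, no power of $H$ lies in $\operatorname{im}V_0$, so $\psi=0$. Hence the kernel has the basis $H^jV_0$, $j\ge0$.

Formula (3) also gives $[V_0,H^jE]=-rH^jV_0$. So in degrees $>r$ the cokernel has the basis
$$e_dV_0\quad(d\in S,\ N\nmid d),\qquad e_kE\quad(k\in S,\ k>r).$$
Thus $V=W/T$, with $W=V_0+\beta E$ and $T=1+\alpha$, is a triangular prenormal form.

Put $\beta'=E\beta-r\beta$ and $T'=rT-ET$. From $[E,W]=rW+\beta'E$ we obtain the exact identity
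$$T\,[V,\ \phi V+\psi E]=(W\phi-T'\psi)V+(W\psi-\beta'\psi)E .$$
We extend the kernel elements as follows:
$$Y_j=H^jV+\psi_jE,\qquad \psi_j=\frac{jN}{r}H^j\beta^\circ .$$
The leading term of $Y_j$ is $H^jV_0$, because $m>r$. Since $WH^j=jN\beta H^j$ and $V_0\psi_j=0$, the identity gives
$$T\,[V,Y_j]=jN\,H^j\sigma\,V+(\beta\,E\psi_j-\beta'\psi_j)\,E. \tag{9}$$

Since $He_k=e_{k+N}$, the series $\sigma$ involves only the $e_k$ with $k\in S$ and $N\nmid k$. Write $\sigma=\sum\sigma_ke_k$. It follows that $\ell=\min(m,\kappa)$. For $j\ge1$, the first summand in (9) has order $jN+\kappa+r$, and the second has order at least $jN+m+\ell$. There are three possibilities.

1. If $\beta=0$, all the brackets (9) vanish.

2. If $\kappa+r<2m$, then $\kappa+r<m+\ell$. For $j\ge1$, the leading term of (9) is
$$jN\sigma_\kappa\,e_{\kappa+jN}V_0 .$$

3. If $\beta\ne0$ and $\kappa+r\ge2m$, then $\ell=m<\kappa$. For $j\ge1$, the leading term of (9) has degree $2m+jN$, and its $E$-component is
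$$\frac{jN(jN+r)}r\,\beta_m^2\,e_{2m+jN}.$$

In possibilities 2 and 3 these leading terms have distinct degrees and are nonzero in the cokernel, so Lemma 3 applies. A complement of $I(V)$ is obtained by imposing $\alpha_{\kappa+jN}=0$ or $\beta_{2m+jN}=0$, respectively, for all $j\ge1$.

The extra leading terms lie in $RV_0+\operatorname{im}\operatorname{ad}_{V_0}$ in possibility 2, but not in possibility 3. Their degrees determine $\kappa$ or $m$, respectively. So the rule is determined by $I(V)$, and Lemma 4 gives the unique amplitude.

The centralizer is $\mathbb R[[H]]V$ if $\beta=0$, and $\mathbb RV$ otherwise. In both situations the stabilizer acts trivially on $R/V(R)$. Finally,
$$V(H^j)=jN\beta H^j/T .$$
This vanishes if $\beta=0$. Otherwise, for $j\geq1$, it has leading term $jN\beta_\ell e_{\ell+jN}$. Lemmas 3 and 6 give the stated unique phase.

### Case (D)

Here $R/V(R)=R/uR=\mathbb R[[x]]$. An admissible $\Phi$ commutes with $u\partial_x$ exactly when
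$$\Phi(u)=u\phi(u),\qquad \Phi(x)=x\phi(u)+\psi(u),$$
with $\phi(0)>0$ and $\psi(0)=0$. It acts on the quotient by $x\mapsto\phi(0)x$. This completes the proof of Theorems 1 and 2. ∎

## 6. Proof of Theorem 3

Let $h_k(Y)$ be the phase coefficients of the normal form of $X=X_0+Y$, where $X_0=\Theta+V_0$. The constants $c_i$ below are positive and independent of $k,K,l$.

**Step 1: polynomial dependence.** Consider this property: for every half-integer $d\ge0$, the part of $X-\Theta$ of degree $r+d$ is a polynomial of degree at most $2d$ in finitely many coefficients of $Y$. It holds initially.

In case (A), each normalization step uses a generator obtained from the part of some degree $r+d$ by a fixed linear map. In the Poincaré–Dulac steps, that generator has degree $r+d$. In the later steps, it has degree $d$ and commutes with $\Theta$. Both kinds of step preserve the property. So $h_k$ is a continuous polynomial on $\mathcal B$ of degree at most $2k$.

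**Step 2: a uniform bound.** Suppose $\sum h_k(Y)x^k$ converges for a nonmeagre set of $Y$. Then one of the closed sets
$$\{Y:\ |h_k(Y)|\le j^k\text{ for all }k\},\qquad j\in\mathbb N,$$
contains a ball. Chebyshev's growth estimate for polynomials, applied on lines through its centre, gives $|h_k|\le c_1^k$ on the unit ball of $\mathcal B$.

Let $q_k$ be the symmetric bilinear form associated with the quadratic part of $h_k$ at $0$. Markov's inequality and polarization give
$$|q_k(Y,Y')|\le c_2^k\,\|Y\|\,\|Y'\|. \tag{10}$$
After enlarging $c_2$, this also holds for complex $Y,Y'$. We show that (10) is false.

**Step 3: the quadratic part.** Let $\langle\cdot\rangle$ denote the average over rotations about the $x$-axis. For $K$ a multiple of $n$ and $F\in R$, define $\pi_K(F)$ by requiring that the degree-$K$ part of $F$ equal $\pi_K(F)\,x^K$ in $C_K$.

Let $g$ be a polynomial of order $>r$ with $\langle g\rangle=0$. The operator $X_0$ is invertible on formal series of average zero, so we can put $\phi=X_0^{-1}g$. Then
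$$e^{\varepsilon\operatorname{ad}_{\phi\Theta}}(X_0+\varepsilon g\Theta)=X_0+\Big(\frac{\varepsilon^2}2(\phi\,\Theta g-g\,\Theta\phi)+O(\varepsilon^3)\Big)\Theta .$$
The remaining normalization uses only generators that are function multiples of $\Theta$ and of size $O(\varepsilon^2)$. It leaves the amplitude equal to $V_0$. It replaces the coefficient of $\varepsilon^2$ by its average, reduced modulo $V_0(R)$. Hence
$$q_K(g\Theta,g\Theta)=-\pi_K\langle g\cdot\Theta X_0^{-1}g\rangle .$$

The commuting operators $\Theta$ and $X_0$ are antisymmetric for the pairing $\pi_K\langle g_1g_2\rangle$. So $\Theta X_0^{-1}$ is symmetric, and
$$q_K(g_1\Theta,g_2\Theta)=-\pi_K\langle g_2\cdot\Theta X_0^{-1}g_1\rangle .$$

Take $g_1=\zeta x^n$, where $\zeta=z+iy$. Then $\Theta X_0^{-1}g_1=\sum_{l\ge0}i^lV_0^lg_1$. Fix $l$, and put $k_l=2n+lr$ and $s=\lfloor k_l/n\rfloor-1$, so that $1\le s\le l+1$. Write
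$$F=\bar\zeta\,V_0^l(\zeta x^n)=\sum_{j=0}^sF_j\,u^{j+1}x^{k_l-n(j+1)} .$$
Since $V_0\zeta=\frac b2x^r\zeta$, the first coefficient is
$$F_0=\prod_{t=0}^{l-1}\Big(\frac b2+a(n+tr)\Big). \tag{11}$$
No factor vanishes in case (A), so $|F_0|^{1/l}\to\infty$ as $l\to\infty$.

Put $Q(K)=\pi_K(x^{K-k_l}F)$. Taking $g_2=\bar\zeta x^{K-k_l}$ in (10) gives
$$|Q(K)|\le c_3^K\qquad\text{for } n\mid K,\ K\ge k_l+n. \tag{12}$$

**Step 4: interpolation.** Repeated use of (1) gives
$$Q(K)=-a\sum_{j=0}^s(-1)^jF_j\prod_{t=1}^j\Big(a+\frac{bt}{K-r-nt}\Big).$$
Regard this as a rational function of $K$. With $\Delta(K)=\prod_{t=1}^s(K-r-nt)$, the product $\Delta Q$ is a polynomial of degree at most $s$.

Put $K_*=r+n-b/a$. Since $b/a\notin\mathbb Q_{\le0}$,
$$|\Delta(K_*)|=\prod_{t=1}^s\big|b/a+n(t-1)\big|\ge c_4^s\,s! .$$
The factor with $t=1$ in the formula for $Q$ vanishes at $K_*$. Hence $Q(K_*)=-aF_0$.

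Interpolate $\Delta Q$ at the nodes $K_t=n(s+3+t)$, $0\le t\le s$. By (12), its values there are at most $(c_5s)^s$ in absolute value. The $t$-th Lagrange basis polynomial is at most $(c_6s)^s/(t!\,(s-t)!)$ in absolute value at $K_*$. Therefore
$$|aF_0|\le\frac{(c_5s)^s\,(2c_6s)^s}{c_4^s\,(s!)^2}\le c_7^{\,l+1}.$$
This contradicts (11). So the conjugacy normal form diverges outside a meagre set.

**Step 5: the orbital normal form.** This is the normal form of the amplitude $V/(1+G)$. As in Step 1, its coefficient $f_{K+r}$ is a polynomial in $Y$ of degree at most $2K$.

For $Y=\varepsilon g\Theta$ as in Step 3, we have $V/(1+G)=V_0-GV_0+O(\varepsilon^4)$. By (5), for all large multiples $K$ of $n$,
$$f_{K+r}=-\frac{na}{K+1}\,h_K+O(\varepsilon^3).$$
Convergence on a nonmeagre set would therefore give (12) for all large $l$, which Step 4 rules out. ∎

## 7. Comparison with the normal forms of [GM]

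**Both earlier shapes fail at some irrational ratios.** Let $n=2$ and $ab(2a+b)\ne0$. Put
$$\psi=\frac{x^4}{4a}-\frac{x^2u-u^2/b}{a(2a+b)} .$$
By (1), $V_0\psi=x^5$, and in $C_4$ we have
$$\psi=\frac{4a^2+10ab+b^2}{4ab(2a+b)}\,x^4 .$$
By (3), $x^5E\equiv\psi V_0$ modulo $\operatorname{im}\operatorname{ad}_{V_0}$. Applying (5), we find that this image contains
$$x^5\Big(a(9b^2+10ab-4a^2)\,x\partial_x+b(28a^2-10ab-3b^2)\,u\partial_u\Big). \tag{13}$$

In degree five, the two styles of [GM, Theorem 4.7] retain only $F^5_5=x^5(x\partial_x-6u\partial_u)$ and only $E^5_5=x^5J$, respectively. The field (13) is

* a nonzero multiple of $F_5^5$ when $b/a=(25\pm\sqrt{589})/3$;
* a nonzero multiple of $E^5_5$ when $b/a=(-11\pm\sqrt{109})/3$.

At these ratios the retained term is removable, although the cokernel is one-dimensional. So the transcendence hypothesis of that theorem cannot be weakened to irrationality. The form (A) remains valid at these ratios.

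**Further terms are removable when $b=-na$.** Take $n=2$, $b=-2a$ and $V=V_0+x^2E$. Then $V(H^j)=4j\,x^2H^j$. By Lemma 6, this removes the phase terms of degrees $6,10,14,\dots$. These terms are retained in §4.1 of the arXiv version of [GM].
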